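\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}

\begin{document}

\title{A short proof that algebraically integrable\\ outer billiards are elliptic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Tabachnikov's theorem that an oval with an algebraically integrable outer billiard is an ellipse. One more paragraph removes the non-singularity assumption and recovers a theorem of Glutsyuk and Shustin.
\end{abstract}

Let $C$ be an oval, that is, a smooth closed strictly convex plane curve. The outer billiard map $T$ acts on the exterior of $C$: the segment from a point $z$ to $T(z)$ runs along the right tangent ray from $z$ to $C$ and touches $C$ at its midpoint. This construction commutes with orientation-preserving affine maps.

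For a circle, $T$ preserves the distance to the center, so for an ellipse it preserves a quadratic polynomial. Tabachnikov \cite{Ta2} conjectured that no other oval has an outer neighborhood foliated by invariant curves. He proved this for foliations by the level curves of a polynomial, under non-degeneracy assumptions; the analogous question for inner billiards goes back to Bolotin \cite{Bo}. His proof uses a third order identity to confine the complex inflections of $C$ to the line at infinity, and then counts them by means of the Hessian curve, the Bezout theorem and a bound on intersection multiplicities. Glutsyuk and Shustin \cite{GS} removed the assumptions by a much longer analysis of the singular branches at infinity.

The proof in this note needs neither the third order identity nor any intersection theory. The two leading terms of the invariant polynomial yield a first order linear differential equation for the tangent lines of $C$. We solve it and find that, in suitable affine coordinates, the radius of curvature is an algebraic function without zeros, hence a constant.

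Our assumptions are the following.

(a) A non-constant real polynomial $F(x,y)$ satisfies $F\circ T=F$ in an outer neighborhood of $C$.

(b) A polynomial $f(x,y)$ vanishes on $C$, and $f$ and $df$ have no common zeros in $\C^2$.

The argument in \cite{Ta2} requires more: the complex curve $f=0$ is taken to be non-singular at infinity as well, and $dF\not\equiv 0$ on $C$ (cf. \cite[Section 1.2]{GS}). In Theorem \ref{general} we drop (b) altogether.

\begin{theorem} \label{main}
An oval satisfying {\rm (a)} and {\rm (b)} is an ellipse.
\end{theorem}

\paragraph{Proof.} As observed in \cite{Ta2}, (a) says that the restriction of $F$ to each tangent line is an even polynomial with respect to the point of tangency. In particular, $F$ has zero derivative along $C$, so it is constant on $C$.

The two points with vertical tangents cut $C$ into a lower and an upper arc. Fix one of these arcs, and let $y=px+q(p)$, $p\in\R$, be its tangent line of slope $p$. The function $q$ is, up to sign, the Legendre transform of the arc. It is continuously differentiable, and the point of tangency is
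$$
\gamma(p)=(-q',\ q-pq').
$$
Write $F=F_n+F_{n-1}+\dots$ as a sum of homogeneous parts, where $n=\deg F$, and set $A(p)=F_n(1,p)$, $B(p)=F_{n-1}(1,p)$.

\begin{lemma} \label{solve}
The polynomial $A$ is non-constant and has no real roots, and
$$
q=R+cA^{1/n},
$$
where $R$ is a rational function and $c\ne 0$ is a constant.
\end{lemma}

\paragraph{Proof of Lemma \ref{solve}.} The polynomial
$$
F(x,px+q)=Ax^n+(A'q+B)x^{n-1}+\dots
$$
becomes even in $s$ upon the substitution $x=s-q'$. Since $A\not\equiv0$, the degree $n$ is even, and so the coefficient of $s^{n-1}$ vanishes:
\begin{equation} \label{ode}
nAq'=A'q+B.
\end{equation}
The other arc gives a second solution of (\ref{ode}). The difference $w$ of the two solutions never vanishes and satisfies $nAw'=A'w$, whence $A={\rm const}\cdot w^n$. Thus $A$ has no real roots and, by (\ref{ode}), $q$ is analytic on $\R$.

The tangent lines of an algebraic curve satisfy an algebraic equation, so $q$ is an algebraic function. Each of its branches solves (\ref{ode}), and therefore so does their arithmetic mean $R$, which is rational. Then $q-R$ solves the homogeneous equation, that is, $q-R=cA^{1/n}$. Finally, $q$ itself is not rational, because $-q'$ has different finite limits as $p\to\pm\infty$, namely the abscissas of the ends of the arc. Hence $c\ne0$ and $A$ is non-constant.
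\proofend

Let $a+ib$, $b>0$, be a root of $A$. Taking $(y-ax)/b$ as the new ordinate, we may assume that this root is $i$. Since $A$ is real and $\deg A\le n$, the roots $\pm i$ have the same multiplicity $\alpha n$, where $0<\alpha\le 1/2$. Put $p=\tan\theta$, $|\theta|<\pi/2$, and let $e=(\cos\theta,\sin\theta)$, $e^\perp=(-\sin\theta,\cos\theta)$. Then
\begin{equation} \label{radius}
d\gamma=\rho\, e\, d\theta,\qquad \rho=-(1+p^2)^{3/2}q'',
\end{equation}
so $\rho$ is the signed radius of curvature. By Lemma \ref{solve}, $\gamma$, $e$ and $\rho$ extend meromorphically to the compact connected Riemann surface $S$ of the pair of radicals $\sqrt{1+p^2}$, $A^{1/n}$. We claim that $\rho$ has no zeros on $S$.

At a point over $p=\pm i$, the expansion of $(A^{1/n})''$ starts with the non-integer power $(p\mp i)^{\alpha-2}$, which no term of $R''$ can cancel. Hence the expansion of $\rho$ starts with an exponent at most $\alpha-1/2\le 0$, and $\rho$ does not vanish there.

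Suppose that $\rho$ vanishes at some other point $P\in S$. The vector $e=(1,p)/\sqrt{1+p^2}$ and the form $d\theta=dp/(1+p^2)$ are holomorphic at $P$, even if $p(P)=\infty$. By (\ref{radius}), so is $d\gamma$. Thus
\begin{equation} \label{finite}
\rho(P)=0,\qquad \gamma(P)\ \text{and}\ e(P)\ \text{are finite}.
\end{equation}
Along the arc, and hence on $S$, we have
$$
f(\gamma)=0,\qquad df_\gamma(e)=0,\qquad df_\gamma(e^\perp)=-\rho\, d^2f_\gamma(e,e),
$$
the third identity being the $\theta$-derivative of the second. Since $\det(e,e^\perp)=1$, both $f$ and $df$ vanish at $\gamma(P)$, contrary to (b).

A meromorphic function on $S$ without zeros is constant, so our arc is a semicircle. The choice of coordinates depended only on $A$, so the other arc is a semicircle too. They have the same ends, hence $C$ is a circle in the new coordinates and an ellipse in the original ones.
\proofend

The same proof, with a short supplement, gives \cite[Theorem 1.3]{GS}.

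\begin{theorem} \label{general}
An oval satisfying {\rm (a)} is an ellipse.
\end{theorem}

\paragraph{Proof.} Assumption (b) served only to rule out (\ref{finite}); let us do this without it. Subtract a constant so that $F=0$ on $C$. A generic short piece of our arc is the graph of an analytic function $y=\phi(x)$ with $\phi''\ne0$. Near this piece, $F=(\phi(x)-y)^mU(x,y)$, where $m\ge1$, $U$ is analytic and $u(x):=U(x,\phi(x))\neq 0$. On a tangent line,
$$
F(x+s,\phi+s\phi')=\Big(\frac{\phi''}{2}s^2+\frac{\phi'''}{6}s^3+\dots\Big)^m(u+u's+\dots).
$$
The vanishing of the coefficient of $s^{2m+1}$ reads $m\phi'''/\phi''+3u'/u=0$, so $u^3(\phi'')^m$ is a non-zero constant. Let $\beta$ be the coefficient of $s^{2m}$ in $F(\gamma+se)$. Then $\beta=u\,(\phi''/2)^m\cos^{2m}\theta$ and $\rho=1/(\phi''\cos^3\theta)$, whence
\begin{equation} \label{unit}
\beta^3\rho^{2m}={\rm const}\ne0.
\end{equation}
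But $\beta$ is a polynomial in the components of $\gamma$ and $e$. Therefore (\ref{unit}) holds on all of $S$, and it is incompatible with (\ref{finite}).
\proofend

\paragraph{Remarks.}
1). Identity (\ref{unit}), used only for Theorem \ref{general}, is not new. For $m=1$ it is a form of Tabachnikov's identity $H(F)={\rm const}$ \cite{Ta2}. The extension to $m>1$ is due to Bialy and Mironov, see \cite[Section 6]{BM} and \cite[Section 2]{GS}.

2). Equation (\ref{ode}) says that the point of tangency is the centroid of the complex zeros of $F$ on the tangent line. Glutsyuk and Shustin use sums of this kind asymptotically, near each branch at infinity \cite[Section 3.3]{GS}; the gain here comes from treating the exact relation as a differential equation. The consequence $A={\rm const}\cdot w^n$ agrees with the known description of distant orbits in terms of the width of the table \cite{Ta1}. For magnetic billiards, Bhandari \cite{Bh} likewise derives rigidity from the two highest terms of the invariance condition, continued to a compact Riemann surface.

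3). Lemma \ref{solve} relies on $C$ being an oval. The version of Theorem \ref{general} for non-closed or non-convex curves, also proved in \cite{GS}, is not covered by our argument.

\end{document}
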